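# Sample-size-free and proper minimax priors for prediction in Gamma and general location models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Komaki showed that in Gamma scale models of dimension $d\ge3$ the Jeffreys predictive density is dominated under Kullback–Leibler loss. Their prior is improper, is given by an infinite series, and depends on both sample sizes. We give, for every shape vector, one closed-form prior that dominates for all sample sizes. We prove that a proper prior with a minimax predictive density exists if and only if $d\ge5$. For every location model with finite moments and $d\ge3$, we construct admissible minimax Bayes rules and find the best possible tail constant of the improvement. Finally, under i.i.d. sampling, the best invariant rule is inadmissible in every location family with $d\ge3$ in which its risk is finite. No moment or smoothness assumption is needed.

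## 1. Setting and results

### 1.1 Setting

In a *location model* we observe $X_j=\theta+\varepsilon_j$ $(j\le n)$ and predict $Y_j=\theta+\eta_j$ $(j\le m)$. Here $\theta\in\mathbb R^d$, the errors are independent, and $\varepsilon_j,\eta_j$ have known Lebesgue densities $f,\tilde f$. A predictive density $q(y\mid x)$ has risk
$$\mathcal R(\theta,q)=E_\theta\log\frac{\prod_j\tilde f(Y_j-\theta)}{q(Y\mid X)} .$$
Write $q_\pi$ for the Bayes predictive density under a prior $\pi$, and $q_w$ when $\pi=w(\theta)\,d\theta$. The flat prior gives the best invariant rule $q_J$. Its risk is a constant $C_J$, **assumed finite throughout**. The *gain* of $q$ is
$$\Delta(\theta,q)=C_J-\mathcal R(\theta,q).$$
If the errors have moments of all orders, the minimax value is $C_J$ ([LB]; reproved in §5). Then $q$ is minimax exactly when $\Delta(\cdot,q)\ge0$.

For $a\in(0,\infty)^d$, let $L_a$ be the vector of logarithms of independent $\mathrm{Gamma}(a_i,1)$ variables. The *Gamma model* $\mathcal G(a,b)$ is
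$$X=\theta+L_a,\qquad Y=\theta+L_b .$$
This is the model of [LK] in logarithmic coordinates, with $\theta$ the vector of log-scales. Here $q_J$ is the Jeffreys rule and $C_J<\infty$. We write $c=a+b$. By sufficiency, predicting $m$ Gamma vectors of shape $\alpha$ from $n$ such vectors is the problem $\mathcal G(n\alpha,m\alpha)$.

Our priors shrink toward $0$. Translation gives any other target.

### 1.2 Best previous results

**Gamma models.** Komaki [K26] proved that $q_J$ is admissible for $d=1$. For $d\ge3$ and each fixed $(a,b)$, Li and Komaki [LK, Theorem 2.1] constructed an improper Markov potential prior, depending on $(a,b)$, with $\Delta>0$. Their lower bound on the gain has order $e^{-|\theta|^2}$.

**Normal models.** Stein's prior dominates for all sample sizes [K01]. Proper Bayes minimax predictive densities exist for $d\ge5$ [L, GLX], and admissibility is studied in [BGX]. For point estimation of a normal mean, the threshold five goes back to Strawderman [S71, S72], and minimax Student priors to [FSW].

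**Other location models.** For one observed and one future vector with the same infinitely divisible law, Takanashi and McAlinn [TM] state that $q_J$ is admissible exactly when the associated symmetric process is recurrent. We do not use this result. Komaki [K06] treats general regular models asymptotically in the sample size.

### 1.3 New results

**Theorem 1 (one prior for all sample sizes).** Let $d\ge3$, $0<\alpha_1\le\dots\le\alpha_d$ and $j=\lceil d/2\rceil$. Let
$$0<\gamma\le\gamma_\alpha:=j-2+(j-1)\frac{\alpha_1}{3\alpha_d}.$$
If all the $\alpha_i$ are equal, any $0<\gamma\le d-2$ is allowed. Put
$$w(\theta)=\Big(2(\gamma+3)^2+\sum_{i=1}^d\alpha_i\min(\alpha_i,\alpha_j)\,\theta_i^2\Big)^{-\gamma/2}.$$
Then $\Delta(\theta,q_w)>0$ for every $\theta$, in every model $\mathcal G(n\alpha,m\alpha)$ with real $n\ge1$ and $m>0$. For equal shapes and $\gamma=d-2$, the rule $q_w$ is also admissible in each of these models.

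For example, for three exponential populations the prior $(32+|\theta|^2)^{-1/2}d\theta$ gives an admissible minimax improvement on $q_J$ for all $n$ and $m$.

**Theorem 2 (the threshold for proper priors).**

(a) Fix $a,b$ and $p\ge0$. In $\mathcal G(a,b)$, there is a probability measure $\pi$ with $\int|\theta|^p\,d\pi<\infty$ and $q_\pi$ minimax if and only if $d>4+p$. In particular, **a proper Bayes minimax predictive density exists if and only if $d\ge5$.**

(b) Let $d\ge5$. If the $\alpha_i$ are equal, a single multivariate Student prior has $\Delta>0$ everywhere in all models $\mathcal G(n\alpha,m\alpha)$ with $n\ge1$, $m>0$. For arbitrary $\alpha$, a single Student prior does so for all $n\ge18/\min_i\alpha_i$ and $m>0$.

The impossibility in (a) covers all priors, with no symmetry or smoothness assumption.

For a general location model, put $A=(X_j-X_1)_{j\le n}$ and $A^+=(A,(Y_j-X_1)_{j\le m})$, and define
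$$K=E\operatorname{Cov}(\varepsilon_1\mid A)-E\operatorname{Cov}(\varepsilon_1\mid A^+),\qquad |\theta|_K^2=\theta^{\mathsf T}K^{-1}\theta .$$
We show in §2 that $K$ is positive definite.

**Theorem 3 (all location models with finite moments).** Suppose $f$ and $\tilde f$ have moments of all orders. Let $w=(R^2+|\theta|_K^2)^{-\gamma/2}$ with $R>0$ and $\gamma\ge0$.

(a) If $0<\gamma<2(d-2)$ and $R$ is large enough, there is $\kappa>0$ with $\Delta(\theta,q_w)\ge\kappa/(R^2+|\theta|_K^2)$ for all $\theta$.

(b) If $\gamma\ge d-2$, then $q_w$ is admissible.

(c) As $|\theta|\to\infty$, $\ |\theta|_K^2\,\Delta(\theta,q_w)\to\gamma(d-2-\gamma/2)$.

(d) If $d\ge3$, every minimax predictive density $q$ satisfies
$$\liminf_{|\theta|\to\infty}|\theta|_K^2\,\Delta(\theta,q)\le (d-2)^2/2 .$$

Thus for $d\ge3$ and large $R$, the choice $\gamma=d-2$ is admissible, strictly dominates $q_J$, and attains the optimal constant in (d). For $d\ge5$, the choices $d<\gamma<2d-4$ give proper Bayes minimax rules. Taking $\gamma=0$ shows that $q_J$ is admissible for $d\le2$.

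**Theorem 4 (no moment assumptions).** Let $f=\tilde f$ be any density on $\mathbb R^d$, $d\ge3$, and let $n,m\ge1$. Then some predictive density $q$ has $\Delta(\theta,q)>0$ for every $\theta$.

**Scope.** We do not claim that our rules dominate the rule of [LK], whose gain near the target may be larger. The radius in Theorems 2 and 3(a) is not computed explicitly. The record [LK] is also listed under a title that mentions admissibility, and we have seen only the text without such results. We therefore claim no priority for admissibility of $q_J$, or of an improper Bayes rule, in a single fixed Gamma model.

## 2. Formulas for the gain

Given a random vector $\varepsilon$ and a random element $A$, let $\varepsilon'$ be a conditionally independent copy of $\varepsilon$ given $A$. Put
$$Z=\varepsilon-\varepsilon',\qquad \bar E=E[\,\cdot\mid\varepsilon,A],\qquad \Sigma=E\operatorname{Cov}(\varepsilon\mid A),$$
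$$T_{\varepsilon,A}h(u)=E\log\bar E\,e^{h(u+Z)} .$$
This operator is monotone and commutes with adding constants. Moreover,
$$EZ=0,\qquad EZZ^{\mathsf T}=2\Sigma,\qquad E(\bar EZ)(\bar EZ)^{\mathsf T}=\Sigma. \tag{1}$$

In §§3–5 every prior density is bounded and satisfies $|\log w(u)|\le C(1+|u|)$. By Jensen's inequality, all logarithms whose expectations we take there are integrable.

**Location models.** Let $M_w(x)=\int w(t)\prod_jf(x_j-t)\,dt$, and let $M_J$ be the case $w=1$. The density of $A$ is $M_J$ evaluated at $x_1=0$. Hence $0<M_J(X)<\infty$ almost surely under every $\theta$.

The substitution $t=x_1-\varepsilon'$ shows that $M_w(X)/M_J(X)=\bar E\,w(\theta+Z)$, computed for the pair $(\varepsilon_1,A)$. The same holds for $(X,Y)$ with $A^+$ in place of $A$. Therefore
$$\Delta(\cdot,q_w)=T_{\varepsilon_1,A^+}\log w-T_{\varepsilon_1,A}\log w. \tag{2}$$

To see that $K$ is positive definite, put $e=\varepsilon_1-E[\varepsilon_1\mid A]$ and $e^+=\varepsilon_1-E[\varepsilon_1\mid A^+]$. Then $K=\operatorname{Cov}(e-e^+)$. Suppose $v^{\mathsf T}Kv=0$ with $v\ne0$. Then $v\cdot e=v\cdot e^+$ is orthogonal to the $A^+$-measurable variable $v\cdot(\varepsilon_1-\eta_1)$. But their inner product is $E(v\cdot e)^2$, which is positive because $\varepsilon_1$ has a conditional density given $A$.

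**Gamma models.** We use the beta–gamma coupling of [LK]. Coordinatewise, $\log(e^X+e^Y)=\theta+L_c$ and $L_a=L_c-D$. Here $D$ is independent of $L_c$, and the $e^{-D_i}$ are independent $\mathrm{Beta}(a_i,b_i)$ variables.

Let $\ell_a(u)=\prod_i\exp(a_iu_i-e^{u_i})/\Gamma(a_i)$ be the density of $L_a$, and put $\pi_a=\ell_a*\pi$. Then
$$\pi_a(u)=E\pi_c(u+D),\qquad \frac{q_\pi(y\mid x)}{q_J(y\mid x)}=\frac{\pi_c(\log(e^x+e^y))}{\pi_a(x)}.$$
Write $T$ for the operator above with $\varepsilon=-D$ and $A$ trivial, so that $Z=D'-D$. Whenever the logarithms are integrable,
$$\Delta(\theta,q_\pi)=E\log\pi_c(\theta+L_c)-E\log\pi_a(\theta+L_c-D)
=E\big[(\log\pi_c-T\log\pi_c)(\theta+L_c)\big]. \tag{3}$$

Let $\psi=\Gamma'/\Gamma$. Gauss's integral for $\psi$ gives, for $s\ge0$,
$$\log Ee^{-sD_i}=-\int_{a_i}^{c_i}[\psi(v+s)-\psi(v)]\,dv=-\int_0^\infty(1-e^{-sz})\nu_i(z)\,dz,$$
where $\nu_i(z)=\int_{a_i}^{c_i}\sum_{l\ge0}e^{-(v+l)z}\,dv$. So $D_i$ is infinitely divisible with Lévy density $\nu_i$. Its $k$-th cumulant is
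$$k!\int_{a_i}^{c_i}\sum_{l\ge0}(v+l)^{-k-1}\,dv. \tag{4}$$
Since $A^+$ and $D$ determine each other, $K=\operatorname{Cov}D=\operatorname{diag}(K_i)$, where $K_i$ is (4) with $k=2$.

Finally, for positive definite $\Lambda$ and $K$, put
$$\operatorname{edim}(\Lambda K)=\operatorname{tr}(\Lambda K)/\lambda_{\max}(\Lambda K).$$
The inequality $\operatorname{edim}>2$ is the trace condition that Peres, Popov and Sousi [PPS] used for self-interacting random walks.

## 3. Proof of Theorem 1

### 3.1 An explicit criterion

**Proposition 5.** In $\mathcal G(a,b)$, let $\gamma>0$, $\eta=1/(2(\gamma+3)^2)$ and $\Lambda=\operatorname{diag}(\lambda_i)$. Suppose
$$0<\lambda_i\le\eta a_i^2\quad\text{for all }i,\qquad \operatorname{edim}(\Lambda K)\ge\gamma+2.$$
Then $w=(1+\theta^{\mathsf T}\Lambda\theta)^{-\gamma/2}$ has $\Delta(\theta,q_w)>0$ for all $\theta$.

*Proof.* **Step 1: reduction to the generator.** The vector $Z=D'-D$ is the value at time one of a Lévy process with generator
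$$\mathcal Aw(u)=\sum_i\int_0^\infty[w(u+ze_i)+w(u-ze_i)-2w(u)]\,\nu_i(z)\,dz .$$
Suppose $\mathcal Aw<0$ everywhere. Dynkin's formula gives $Ew(u+Z)<w(u)$, and hence $E\pi_c(u+Z)<\pi_c(u)$. As in [LK], Jensen's inequality then gives $T\log\pi_c<\log\pi_c$, and (3) proves the claim. It remains to show $\mathcal Aw<0$.

Let $\mathcal M_{i,\sigma}$ be convolution in coordinate $i$ with the density $e^{-|z|/\sigma}/(2\sigma)$. Then
$$\mathcal Aw=\sum_i\int_{a_i}^{c_i}\sum_{l\ge0}2\sigma^3\,\frac{\mathcal M_{i,\sigma}w-w}{\sigma^2}\,dv,\qquad \sigma=\frac1{v+l}. \tag{5}$$
For each $i$, the weights $2\sigma^3$ have total mass $K_i$, and every $\sigma$ that occurs satisfies $\sigma^2\lambda_i\le\eta$.

Fix $i$ and such a $\sigma$, and write $\mathcal M=\mathcal M_{i,\sigma}$. For bounded $\phi$ with bounded derivatives, integration by parts gives
$$\mathcal M\phi=\phi+\sigma^2\mathcal M\partial_i^2\phi. \tag{6}$$

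**Step 2: derivative bounds.** Put $\rho=1+\theta^{\mathsf T}\Lambda\theta$, $y_i=\lambda_i\theta_i^2/\rho$ and $F=\rho^{-\gamma/2-2}$. Note that $\sum_iy_i=1-1/\rho$. For $s>0$,
$$\frac{\partial_i^2\rho^{-s/2}}{\lambda_i\rho^{-s/2}}=\frac{s((s+2)y_i-1)}{\rho}\le\frac s\rho\Big(s+1-\frac{s+2}\rho\Big)\le\frac{s(s+1)^2}{4(s+2)}\le\frac{s^2+1}4. \tag{7}$$
Let $k_\gamma=((\gamma+6)^2+1)/4$. We apply (7) with $s=\gamma+4$ and $s=\gamma+6$. In differentiating $y_iF=\lambda_i\theta_i^2\rho^{-(\gamma+6)/2}$ twice, we drop the cross term, which is nonpositive. This gives
$$\partial_i^2F\le k_\gamma\lambda_iF,\qquad \partial_i^2(y_iF)\le\lambda_i(2F+k_\gamma y_iF).$$
Put $N=\eta^{-1}-k_\gamma=\frac74\gamma^2+9\gamma+\frac{35}4$. Inserting these bounds in (6) and rearranging,
$$\eta\,\mathcal MF\le\frac FN,\qquad \eta\,\mathcal M(y_iF)\le\Big(y_i+\frac2N\Big)\frac FN .$$
Since $y_i^2\le y_i$, we also have
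$$\partial_i^4w=\gamma(\gamma+2)\lambda_i^2F\,[3-6(\gamma+4)y_i+(\gamma+4)(\gamma+6)y_i^2]\le\gamma(\gamma+2)\lambda_i^2F\,[3+\gamma(\gamma+4)y_i].$$
Using (6) twice,
$$\frac{\mathcal Mw-w}{\sigma^2}=\partial_i^2w+\sigma^2\mathcal M\partial_i^4w\le\partial_i^2w+\frac{\gamma(\gamma+2)\lambda_iF}N\Big[3+\gamma(\gamma+4)\Big(y_i+\frac2N\Big)\Big]. \tag{8}$$

**Step 3: summation.** Let $\tau=\sum_i\lambda_iK_i$. The hypothesis on $\operatorname{edim}$ gives
$$(\gamma+2)\sum_i\lambda_iK_iy_i\le\tau(1-1/\rho).$$
By the equality in (7), it follows that $\sum_iK_i\partial_i^2w\le-\gamma\tau F$. Now (5) and (8) give
$$\mathcal Aw\le\gamma\tau F\Big\{-1+\frac1N\Big[3(\gamma+2)+\gamma(\gamma+4)+\frac{2\gamma(\gamma+2)(\gamma+4)}N\Big]\Big\}.$$
Since $N>(\gamma+2)(\gamma+4)$, the square bracket is less than $\gamma^2+9\gamma+6<N$. Hence $\mathcal Aw<0$. ∎

### 3.2 Balancing all sample sizes at once

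For unequal shapes, the matrices $K$ for different $(n,m)$ can be far from proportional. Nevertheless, one quadratic form balances all of them.

**Lemma 6.** With the notation of Theorem 1, let $\omega_i=\alpha_i\min(\alpha_i,\alpha_j)$ and $\Omega=\operatorname{diag}(\omega_i)$. Then $\operatorname{edim}(\Omega K)\ge\gamma_\alpha+2$ in $\mathcal G(n\alpha,m\alpha)$, for all $n,m>0$.

*Proof.* Let $\chi(x)=2\sum_{l\ge0}(x/(x+l))^3$. By (4),
$$K_i=\int_n^{n+m}k_i(v)\,dv,\qquad k_i(v)=\frac{\chi(v\alpha_i)}{v^3\alpha_i^2}. \tag{9}$$
The function $\chi$ is increasing and at least $2$. The formula
$$\frac{\chi(x)}x=\int_0^\infty ue^{-u}\,\frac{u/x}{1-e^{-u/x}}\,du$$
shows that $\chi(x)/x$ is decreasing and at least $1$. By convexity,
$$2\sum_{l\ge1}(x+l)^{-3}\le2\int_{1/2}^\infty(x+u)^{-3}du=(x+\tfrac12)^{-2}\le\frac1{x(x+1)}.$$
Since $x/(x+1)\ge\frac13\min(2,x)$, we obtain
$$\chi(x)\le2+x-\frac x{x+1}\le\max(2,x)+\tfrac23\min(2,x). \tag{10}$$

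Fix $v$, and put $x_i=v\alpha_i$ and $u_i=\omega_ik_i(v)/(\omega_jk_j(v))$. Then
$$u_i=\frac{\chi(x_i)}{\chi(x_j)}\quad(i\le j),\qquad u_i=\frac{\chi(x_i)/x_i}{\chi(x_j)/x_j}\quad(i\ge j).$$
The two monotonicity properties give $\alpha_1/\alpha_d\le u_i\le1$ for every $i$.

If $i<j<i'$, then $u_i\ge2/\chi(x_j)$ and $u_{i'}\ge x_j/\chi(x_j)$. By (10), $\max(u_i,u_{i'})+\frac23\min(u_i,u_{i'})\ge1$. Therefore
$$u_i+u_{i'}\ge1+\frac{\alpha_1}{3\alpha_d}.$$
There are $j-1$ disjoint pairs of this kind, and $u_j=1$. So $\sum_iu_i\ge\gamma_\alpha+2$.

Multiply by $\omega_jk_j(v)$ and integrate in $v$. This gives $\max_i\omega_iK_i=\omega_jK_j$ and $\sum_i\omega_iK_i\ge(\gamma_\alpha+2)\omega_jK_j$. ∎

To prove Theorem 1, apply Proposition 5 with $\Lambda=\eta\Omega$. The size condition holds because $\omega_i\le\alpha_i^2\le(n\alpha_i)^2$. The trace condition is Lemma 6; for equal shapes we have $\operatorname{edim}(\Omega K)=d$ directly. For equal shapes $K$ is a multiple of the identity, so the admissibility statement is a case of Theorem 3(b), proved in §5. ∎

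## 4. A uniform expansion of the gain

Expansions for slowly varying corrections are in the spirit of Brown [B66, B79]. The leading term below is the one familiar from [GLX, K06]. We need an error bound that is uniform in $\theta$, in the prior and, for Gamma models, in the sample sizes.

For $R\ge1$, put $\langle u\rangle=(R^2+|u|^2)^{1/2}$. Let $\mathcal S(B,R)$ be the class of positive $C^3$ functions with
$$\|\nabla^kw(u)\|\le B\langle u\rangle^{-k}w(u),\qquad k=1,2,3.$$
Sums and products of members are members, with a larger $B$ independent of $R$. For $S\ge R$, the function $(S^2+u^{\mathsf T}\Lambda u)^s$ is a member, with $B$ depending only on $d$, $\Lambda$ and a bound on $|s|$. Write $\mathcal L_\Sigma=\sum_{i,k}\Sigma_{ik}\partial_i\partial_k$.

We have $\langle u\rangle\le(1+|z|)\langle u+z\rangle$. Also, the integral of $1/\langle\cdot\rangle$ along a segment of length $|z|$ is at most
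$$\int_{-|z|/2}^{|z|/2}(1+s^2)^{-1/2}ds\le2\log(1+|z|).$$
In this section put $N=2B+3$. It follows that every $w\in\mathcal S(B,R)$ satisfies, for $k=1,2,3$,
$$\Big|\log\frac{w(u+z)}{w(u)}\Big|\le2B\log(1+|z|),\qquad \frac{\|\nabla^kw(u+z)\|}{w(u)}\le B\langle u\rangle^{-k}(1+|z|)^N. \tag{11}$$

**Lemma 7.** Take any pair $(\varepsilon,A)$ as in §2 with $\mu=E|Z|^3(1+|Z|)^{4N}<\infty$, and let $w\in\mathcal S(B,R)$. Then, at every point $u$,
$$T_{\varepsilon,A}\log w=\log w+2\frac{\mathcal L_\Sigma\sqrt w}{\sqrt w}+O(\mu\langle u\rangle^{-3}). \tag{12}$$
If also $wV\in\mathcal S(B,R)$, then
$$E\,\frac{\bar E\,(wV)(u+Z)}{\bar E\,w(u+Z)}=V+\mathcal L_\Sigma V+(\nabla\log w)^{\mathsf T}\Sigma\nabla V+O(\mu V\langle u\rangle^{-3}). \tag{13}$$
The implied constants depend only on $B$ and $d$.

*Proof.* Put $\delta=1/\langle u\rangle$ and $\mu_k=\bar E|Z|^k(1+|Z|)^N$. Chebyshev's inequality for increasing functions of $|Z|$, applied conditionally, shows that each of $E\mu_3$, $E[\mu_1\mu_2]$ and $E[\mu_0\mu_1^3]$ is at most $\mu$. Define
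$$\xi_w=\frac{\bar Ew(u+Z)}{w(u)}-1,\qquad \zeta_w=\nabla\log w(u)\cdot\bar EZ .$$
Taylor's formula with (11) and (1) gives
$$|\xi_w|,|\zeta_w|\le B\delta\mu_1,\qquad|\xi_w-\zeta_w|\le B\delta^2\mu_2,\qquad E\xi_w=\frac{\mathcal L_\Sigma w}w+O(\mu\delta^3).$$
Jensen's inequality and (11) give $(1+\xi_w)^{-1}\le\mu_0$. For $v,w\in\mathcal S(B,R)$, these bounds and (1) give
$$E\xi_v\xi_w=(\nabla\log v)^{\mathsf T}\Sigma\nabla\log w+O(\mu\delta^3).$$

Now (12) follows from $|\log(1+\xi_w)-\xi_w+\xi_w^2/2|\le\mu_0|\xi_w|^3$ and the identity
$$2\frac{\mathcal L_\Sigma\sqrt w}{\sqrt w}=\frac{\mathcal L_\Sigma w}w-\frac12(\nabla\log w)^{\mathsf T}\Sigma\nabla\log w. \tag{14}$$
For (13), put $v=wV$ and take expectations in
$$\frac{1+\xi_v}{1+\xi_w}=1+(\xi_v-\xi_w)\Big(1-\xi_w+\frac{\xi_w^2}{1+\xi_w}\Big).\qquad∎$$

**Proposition 8.** Let $w\in\mathcal S(B,R)$ be bounded, and write
$$\Delta(\theta,q_w)=-2\frac{\mathcal L_K\sqrt w}{\sqrt w}(\theta)+e_w(\theta).$$

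(a) In a location model with all moments finite, $|e_w|\le C\langle\theta\rangle^{-3}$. The constant depends only on $B$ and the model.

(b) In $\mathcal G(a,b)$ with all $a_i\ge a_0>0$, $\ |e_w|\le C\operatorname{tr}K\,\langle\theta\rangle^{-3}$. The constant depends only on $B$, $d$ and $a_0$.

*Proof.* Part (a) follows from (2) and (12).

For (b), constants depend only on $B$, $d$, $a_0$ and the order of the moment considered. By (4), every cumulant of $D_i$ of order at least two is at most $CK_i$, and $K_i\le\psi'(a_0)$. So every even moment of $Z_i$ of positive order is at most $CK_i$. Hence $E|Z|^3(1+|Z|)^k\le C\operatorname{tr}K$ for each fixed $k$.

Let $\tilde L=L_c-EL_c$. Its coordinates have cumulants $\psi^{(k-1)}(c_i)$ for $k\ge2$, so each of its moments is uniformly bounded. Put $v(u)=Ew(u-\tilde L)=\pi_c(u+EL_c)$. By (11), $v\in\mathcal S(C,R)$. Then (3) and (12) give
$$\Delta(\theta,q_w)=-2E\Big[\frac{\mathcal L_K\sqrt v}{\sqrt v}(\theta+\tilde L)\Big]+O(\operatorname{tr}K\,\langle\theta\rangle^{-3}).$$

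Again by (11), $v(\theta+z)\ge C^{-1}(1+|z|)^{-N}w(\theta)$. The mean value theorem gives, for $k=0,1,2$,
$$\|\nabla^kv(\theta+z)-\nabla^kw(\theta)\|\le C\langle\theta\rangle^{-k-1}(1+|z|)^Nw(\theta).$$
Consequently, for $k=1,2$,
$$\Big\|\frac{\nabla^kv}v(\theta+z)-\frac{\nabla^kw}w(\theta)\Big\|\le C\langle\theta\rangle^{-k-1}(1+|z|)^{2N}.$$
By (14), the value of $\mathcal L_K\sqrt v/\sqrt v$ at $\theta+z$ differs from that of $\mathcal L_K\sqrt w/\sqrt w$ at $\theta$ by at most $C\operatorname{tr}K\,\langle\theta\rangle^{-3}(1+|z|)^{4N}$. Put $z=\tilde L$ and take expectations. ∎

## 5. Proof of Theorem 3, and existence in Theorem 2

For $\rho=R^2+\theta^{\mathsf T}\Lambda\theta$ and real $s$, direct differentiation gives
$$\mathcal L_K\rho^{-s/2}=-s\rho^{-s/2-2}\big[\rho\operatorname{tr}(\Lambda K)-(s+2)\,\theta^{\mathsf T}\Lambda K\Lambda\theta\big]. \tag{15}$$
Take $w=\rho^{-\gamma/2}$ and $s=\gamma/2$. Since $\theta^{\mathsf T}\Lambda K\Lambda\theta\le\lambda_{\max}(\Lambda K)\rho$,
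$$-2\frac{\mathcal L_K\sqrt w}{\sqrt w}\ge\frac{\gamma\operatorname{tr}(\Lambda K)}\rho\Big(1-\frac{\gamma/2+2}{\operatorname{edim}(\Lambda K)}\Big). \tag{16}$$

**The minimax value.** For $\gamma>d$ the prior $w$ is integrable. By (15) and Proposition 8(a), $\sup_\theta|\Delta(\theta,q_w)|=O(R^{-2})$. So the Bayes risks of these proper priors tend to $C_J$ as $R\to\infty$, and the minimax value is $C_J$.

**Theorem 3(a) and (c).** Take $\Lambda=K^{-1}$, so that $\operatorname{edim}(\Lambda K)=d$. For $0<\gamma<2(d-2)$, the right side of (16) is a positive multiple of $1/\rho$, and the multiple does not depend on $R$. The error in Proposition 8(a) is at most $C/(R\rho)$. This proves (a).

For any fixed $R>0$ we have $w\in\mathcal S(B,1)$ for some $B$. So (15) and Proposition 8(a) give (c).

**Existence in Theorem 2(a).** If $d>4+p$, choose $d+p<\gamma<2d-4$ in Theorem 3(a). The normalized prior has a finite $p$-th moment.

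**Theorem 2(b).** Fix $\Lambda$, $a_0>0$, $d_0>2$ and $0<\gamma<2(d_0-2)$. By (16) and Proposition 8(b), a single large $R$ gives $\Delta>0$ in all Gamma models with $\min_ia_i\ge a_0$ and $\operatorname{edim}(\Lambda K)\ge d_0$. The prior is a proper Student prior if $\gamma>d$. So it suffices to have $2(d_0-2)>d$.

For equal shapes, take $\Lambda=I$ and $d_0=d$.

For general shapes, take $\Lambda=\operatorname{diag}(\alpha_i)$. If $x=v\alpha_i\ge18$, then (9) and (10) give $v^2\alpha_ik_i(v)=\chi(x)/x\in[1,10/9]$. So we may take $d_0=1+0.9(d-1)$. Then $2(d_0-2)=1.8d-3.8>d$ for $d\ge5$.

**Theorem 3(b).** We use Blyth's method. Fix $R>0$ and $\gamma\ge\max(0,d-2)$. Put $r=(R^2+|\theta|_K^2)^{1/2}$, so that $w=r^{-\gamma}$. For $0<\sigma\le1$ and $S\ge\max(R,1)$, let
$$J=\Big(\frac Rr\Big)^\sigma\frac{S^2}{S^2+|\theta|_K^2}\le1 .$$
The priors $wJ^2$ are integrable. Together with $w$, they lie in a single class $\mathcal S(B,1)$. We have the identity
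$$wJ^2\Big[\frac{\mathcal L_K(J\sqrt w)}{J\sqrt w}-\frac{\mathcal L_K\sqrt w}{\sqrt w}\Big]=J\operatorname{div}(wK\nabla J).$$
Integrate by parts; the boundary terms are $O(r^{-4})$ and vanish. Proposition 8(a) gives
$$\int[\Delta(\theta,q_{wJ^2})-\Delta(\theta,q_w)]\,wJ^2=2\int w\,\nabla J^{\mathsf T}K\nabla J+\int(e_{wJ^2}-e_w)\,wJ^2. \tag{17}$$

The first integrand on the right is at most $Cr^{-d-2\sigma}$, uniformly in $S$. By dominated convergence, the limit of its integral as $S\to\infty$ is at most $C\sigma^2\int r^{-d-2\sigma}\le C'\sigma$. Choose $\sigma_k\to0$ and $S_k\to\infty$ so that this integral tends to zero, and put $w_k=wJ_k^2$.

Then $J_k\to1$ pointwise, and the derivatives of $J_k$ tend to zero pointwise. By (2), (11) and dominated convergence, $\Delta(\theta,q_{w_k})\to\Delta(\theta,q_w)$. Hence $e_{w_k}\to e_w$ pointwise. The last integrand in (17) is bounded by $Cr^{-d-1}$, so its integral also tends to zero.

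Let $q$ be any rule with bounded risk. The usual Bayes-risk identity is
$$\int[\Delta(\theta,q_{w_k})-\Delta(\theta,q)]\,w_k\,d\theta=\int M_{w_k}(x)\,\mathrm{KL}(q_{w_k}\,\|\,q)\,dx .$$
Combining it with (17), we obtain
$$\int[\Delta(\theta,q)-\Delta(\theta,q_w)]\,w_k\,d\theta+\int M_{w_k}(x)\,\mathrm{KL}(q_{w_k}\,\|\,q)\,dx\longrightarrow0. \tag{18}$$

Suppose $\Delta(\cdot,q)\ge\Delta(\cdot,q_w)$. Then $q$ has bounded risk and both terms in (18) are nonnegative, so the second tends to zero. Since $w_k\le w$ and $w_k\to w$, we have $M_{w_k}\to M_w$ and $q_{w_k}\to q_w$ almost everywhere on $\{0<M_J(x)<\infty\}$.

Apply Fatou's lemma to the nonnegative integrand $M_{w_k}[q_{w_k}\log(q_{w_k}/q)-q_{w_k}+q]$. It gives $q=q_w$ almost everywhere on that set. The set has probability one under every $\theta$, so $q$ and $q_w$ have the same risk. Thus $q_w$ is admissible.

**Theorem 3(d).** Take $\gamma=d-2$, and suppose a minimax $q$ violates (d). By (c), the difference $\Delta(\theta,q)-\Delta(\theta,q_w)$ is at least a positive multiple of $r^{-2}$ outside a ball. It is bounded below inside the ball. Since $\int r^{-2}w=\int r^{-d}=\infty$, Fatou's lemma shows that the first term in (18) tends to $+\infty$. The second term is nonnegative, so this contradicts (18). ∎

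## 6. Impossibility in Theorem 2(a)

Let $d\le4+p$. Suppose $\pi$ is a probability measure with finite $p$-th moment and $q_\pi$ is minimax in $\mathcal G(a,b)$. We show that minimaxity forces a smoothed version of $\pi$ to have tails too heavy for this moment.

The functions $\pi_a$ and $\pi_c$ are continuous and bounded. Restricting $\pi$ to a ball of positive mass shows that their logarithms are at least $-C(1+|u|+\sum_ie^{u_i})$. Hence (3) applies, and
$$H(\theta)=E\log\pi_c(\theta+L_c)$$
is finite, continuous and bounded above.

By Jensen's inequality, $e^{H(\theta)}\le E\pi_c(\theta+L_c)$. The right side is the density of $\Theta+L_c'-L_c$, where $\Theta\sim\pi$ and the three terms are independent. Therefore
$$\int(1+|\theta|)^p\,e^{H(\theta)}\,d\theta<\infty. \tag{19}$$

**Step 1: $TH\le H$.** Fix $u$. Jensen's inequality and $\pi_a=E\pi_c(\cdot+D')$ give
$$E_{D'}\exp\Big\{E_{L_c}\log\frac{\pi_c(u+D'+L_c)}{\pi_a(u+L_c)}\Big\}\le E\,\frac{\pi_c(u+D'+L_c)}{\pi_a(u+L_c)}=1 .$$
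That is, $\log Ee^{H(u+D')}\le E\log\pi_a(u+L_c)$. Put $u=\theta-D$ and average over $D$. By (3),
$$0\le\Delta(\theta,q_\pi)\le H(\theta)-TH(\theta).$$

**Step 2: $H(\theta)\ge-C(1+|\theta|)$.** By the formula for $\ell_c$, the function $e^{-c\cdot u}\pi_c(u)$ is nonincreasing in each coordinate. Hence so is $G(\theta)=H(\theta)-c\cdot\theta$.

Let $\mathbf 1=(1,\dots,1)$ and $F(v)=P(D\le v)=\prod_iF_i(v_i)$, with vector inequalities and operations taken coordinatewise. For $v>0$, restricting to the event $D'\le v$ gives
$$\log Ee^{H(u+D')}\ge\log F(v)+G(u+v)+c\cdot u .$$
Put $u=\theta-D$ and $v=D\wedge\mathbf 1$, and average over $D$. Each $F_i(D_i)$ is uniform on $(0,1)$, so $E\log F_i(D_i\wedge1)\ge-1+\log F_i(1)>-\infty$. Step 1 now gives
$$E\big[G(\theta-(D-\mathbf 1)_+)-G(\theta)\big]\le C,$$
with $C$ independent of $\theta$.

The integrand is nonnegative. On the event $D\ge2\cdot\mathbf 1$, which has positive probability, it is at least $G(\theta-\mathbf 1)-G(\theta)$. Thus $G(\theta-\mathbf 1)-G(\theta)\le C'$ for all $\theta$. With $k=\lceil|\theta|\rceil$ we get $G(\theta)\ge G(k\mathbf 1)\ge G(0)-kC'$, which proves the claim.

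**Step 3: barrier functions.** Put $\gamma=d+p$ and $s=\gamma/2$. The assumption $d\le4+p$ says that $s\ge d-2$. Define
$$r=(1+|\theta|_K^2)^{1/2},\qquad g=r^{-s}+r^{-s-1/2},\qquad h=\log g^2,\qquad V=r^{3/2}.$$
Both $g^2$ and $g^2V$ lie in some $\mathcal S(B,1)$. By (15), for real $t$,
$$\mathcal L_Kr^{-t}=t(t+2-d)r^{-t-2}+O(r^{-t-4}).$$
Hence $\mathcal L_Kg\ge\frac12(s+\frac12)r^{-s-5/2}-Cr^{-s-4}$. By (12), $Th-h\ge\kappa r^{-5/2}-Cr^{-3}$ for some $\kappa>0$.

Let $\mathsf PV$ denote the left side of (13) for $w=g^2$ and $Z=D'-D$. As $r\to\infty$, we have $\nabla h=-(\gamma+o(1))\nabla r/r$ and $\nabla r^{\mathsf T}K\nabla r\to1$. So (13) gives
$$\mathsf PV-V=\tfrac32\big(d-\tfrac12-\gamma+o(1)\big)r^{-1/2}.$$
Since $\gamma\ge d$, there is $r_0>1$ such that $Th>h$ and $\mathsf PV\le V$ on $\{r>r_0\}$.

Apply Jensen's inequality under the conditional law of $Z$ reweighted by $g^2(\theta+Z)$. For every $\delta>0$ it gives
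$$T(h-\delta V)\ge Th-\delta\,\mathsf PV>h-\delta V\qquad\text{on }\{r>r_0\}. \tag{20}$$

**Step 4: comparison.** By Step 2, the continuous function $H-h+\delta V$ tends to $+\infty$ at infinity. Let it attain its minimum $m_\delta$ at $\theta_\delta$. If $r(\theta_\delta)>r_0$, then Step 1, the monotonicity of $T$ and (20) give
$$H(\theta_\delta)\ge TH(\theta_\delta)\ge T(h-\delta V)(\theta_\delta)+m_\delta>(h-\delta V)(\theta_\delta)+m_\delta=H(\theta_\delta),$$
which is impossible. Hence $r(\theta_\delta)\le r_0$, and so $m_\delta\ge\min_{r\le r_0}(H-h)$.

Letting $\delta\downarrow0$ gives $H\ge h-C$ everywhere. Thus $e^H\ge e^{-C}r^{-d-p}$, which contradicts (19). ∎

## 7. Proof of Theorem 4

The link between admissibility and recurrence is due to Brown [B71] and Eaton [E]. For $n=1$, the chain below is the sample-space version of Eaton's chain [HR], also used in [TM]. For general $n$ we use a sliding window of observations, and obtain the improved rule from a Doob-type transform.

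**Step 1: an exact identity.** Let $k(y\mid x)$ be the flat-prior predictive density of $Y_1$. Where $M_J(x)\in\{0,\infty\}$, define $q_J(y\mid x)=\prod_jf(y_j-x_1)$, so that $k$ is defined everywhere. Let $P$ be the Markov operator on $(\mathbb R^d)^n$ that moves
$$x\longmapsto(x_2,\dots,x_n,y),\qquad y\sim k(\cdot\mid x).$$
It commutes with the common translations $x\mapsto x+t$, $t\in\mathbb R^d$.

For measurable $g$ that is positive, bounded and bounded away from zero,
$$q(y\mid x)=q_J(y\mid x)\,\frac{g(x_2,\dots,x_n,y_1)}{Pg(x)}$$
is a predictive density. Under every $\theta$, the vector $(X_2,\dots,X_n,Y_1)$ has the same law as $X$. Therefore
$$\Delta(\theta,q)=E_\theta\log\frac{g(X)}{Pg(X)}. \tag{21}$$

**Step 2: the chain escapes to infinity.** Start the chain from the law of $X$ at $\theta=0$. Consider the differences $(X_2-X_1,\dots,X_n-X_1,y-X_1)$. Their law is the same whether $y\sim k(\cdot\mid X)$ or $y=Y_1$. In both cases their density is the flat-prior marginal of $n+1$ observations, evaluated with first argument $0$. So one step of the chain preserves the law of the configuration $A(x)=(x_j-x_1)_j$.

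Let $U_l$ be the state after $ln$ steps, let $A_l=A(U_l)$, and let $\xi_l$ be the first point of $U_l$. Given the past, the law of $(A_l,\xi_l-\xi_{l-1})$ depends only on $A_{l-1}$. This law has a Lebesgue density, because all $n$ points have been replaced.

Thus $(A_l)$ is a stationary Markov chain. Conditionally on $\mathcal F=\sigma(\xi_0,A_0,A_1,\dots)$, the increments $\xi_l-\xi_{l-1}$ are independent and have densities. The conditional characteristic function $\varphi_l$ of the $l$-th increment is determined by $(A_{l-1},A_l)$. Put
$$\beta_l=\inf_{0<|t|\le1}\frac{1-|\varphi_l(t)|}{|t|^2}\le1 .$$

We claim $\beta_l>0$ almost surely. Let $W$ be the difference of two independent copies of a vector that has a density and characteristic function $\varphi$. For $|t|\le1$,
$$1-|\varphi(t)|\ge\tfrac12E[1-\cos(t\cdot W)]\ge\tfrac16E\big[(t\cdot W)^2\,;\,|W|\le1\big].$$
The last quadratic form is positive definite, because $W$ has a density and $P(|W|\le1)>0$. This proves the claim.

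The sequence $(\beta_l)$ is stationary. By Birkhoff's theorem, $l^{-1}\sum_{i\le l}\beta_i$ converges almost surely to a conditional expectation of $\beta_1$, which is strictly positive.

Take a continuous $\Phi\ge0$ with $\Phi(0)>0$ whose Fourier transform is bounded and supported in the unit ball. A rescaled product of Fejér kernels will do. Fourier inversion gives, almost surely,
$$\sup_vE[\Phi(\xi_l-v)\mid\mathcal F]\le C\int_{\mathbb R^d}\exp\Big(-|t|^2\sum_{i\le l}\beta_i\Big)dt=O(l^{-d/2}).$$
This is summable because $d\ge3$. By the Borel–Cantelli lemma, applied conditionally on $\mathcal F$, each bounded set contains $\xi_l$ for only finitely many $l$, almost surely.

**Step 3: a superharmonic function.** Choose a set $\mathcal C=\{x:|x_1|\le r_1\}$ that contains $U_0$ with positive probability. Define
$$G(x)=\Pr\nolimits_x(U_l\in\mathcal C\text{ for some }l\ge0),$$
$$e(x)=G(x)-P^nG(x)=\mathbf 1_{\mathcal C}(x)\Pr\nolimits_x(U_l\notin\mathcal C\text{ for all }l\ge1)\ge0 .$$
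By Step 2, a last visit to $\mathcal C$ occurs with positive probability. Hence $Ee(U_l)>0$ for some $l$.

The vector $U_l$ has a Lebesgue density. Also $M_J(U_l)>0$ almost surely, since $M_J$ depends only on the configuration and $(A_l)$ is stationary. Therefore
$$\int_{\mathbb R^d}E_t\,e(X)\,dt=\int e(x)M_J(x)\,dx>0. \tag{22}$$

Let $\phi$ be the standard normal density on $\mathbb R^d$, and put
$$\bar G(x)=\int G(x+t)\phi(t)\,dt,\qquad g=1+\sum_{i=0}^{n-1}P^i\bar G .$$
Then $1\le g\le n+1$ and $g-Pg=\int e(\cdot+t)\phi(t)\,dt\ge0$. Since $\log(g/Pg)\ge(g-Pg)/g$, (21) and (22) give
$$\Delta(\theta,q)\ge\frac1{n+1}\int E_{\theta+t}\,e(X)\,\phi(t)\,dt>0\qquad\text{for every }\theta.\qquad∎$$
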